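\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Classification of Feller Random Measures]{Classification and Fine Structure of Feller Random Measures}
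\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feller random measures include the integrated CIR process and its rough and hyper-rough versions. \v Zitkovi\'c represented them as occupation measures of superprocesses when the kernel is a geometrically infinitely divisible probability and the branching is quadratic. We extend the representation to every superlinear branching mechanism and every kernel that is locally a potential measure of a subordinator, and show that no other kernel is possible. In particular, we determine all kernels and inputs for which the square-root stochastic Volterra equation has a solution. We then prove that every Feller random measure is purely atomic, singular continuous or absolutely continuous, according to an explicit test on the kernel. This proves \v Zitkovi\'c's conjecture that a density exists only if the kernel is locally square integrable. Finally, we compute the Hausdorff and packing dimensions for every kernel under power-type branching, and the exact Hausdorff gauge throughout the hyper-rough range.
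\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A Feller random measure $\xi$ on $\R_+$ is specified by a memory kernel $\rho$ and an immigration measure $\mu$. Its Laplace functional is $\E[e^{-\ab{\xi,f}}]=e^{-\ab{\mu,v}}$, where $v\ge0$ solves
\begin{equation}\label{ric}
v(t)=\int_{\R_+}\bigl(f(t+s)-\psi(v(t+s))\bigr)\,\rho(ds),
\end{equation}
classically with $\psi(z)=z^2/2$. These measures were identified in \cite{PZ,Xu} as limits of nearly unstable Hawkes processes. Kernels with a density of order $t^{\alpha-1}$ give the rough CIR process of \cite{JaR} for $\alpha\in(1/2,1)$, and the hyper-rough processes of \cite{JuR,AJ} for $\alpha\in(0,1/2]$. The Hurst index is $H=\alpha-1/2$.

The main theorem of \v Zitkovi\'c \cite[Theorem 3.1]{Zit} concerns quadratic $\psi$ and a kernel that is positive geometrically infinitely divisible (PGID), that is, the law of a subordinator at an independent exponential time. It exhibits $\xi$ as the total occupation measure of a superprocess. The same paper shows that, for absolutely continuous $\rho$, the measure $\xi$ has a density in $L^2([0,T]\times\Omega)$ for all $T$ exactly when the density of $\rho$ is locally square integrable.

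Two questions remain. The first is how far the representation extends, and whether some square-root Volterra equations have solutions that escape it. The second is what $\xi$ looks like when the square-integrability test fails. It is conjectured in \cite[Remark 4.7]{Zit} that $\xi$ then has no density of any kind. We answer both questions.

\subsection{The main estimate}
Our tool for the second question is an inequality valid for all PGID kernels, with absolute constants (Proposition \ref{p:key}). Pick a point according to the mass of a cluster of $\xi$, and let $\gamma(\eps,m)$ be a smoothed probability that an interval of length $\eps$ around it has mass at most $m$. Then
\[
\frac{\gamma^4}{30}\,\Lambda\le1-\gamma\le\Lambda,
\qquad\text{where}\quad
\Lambda(\eps,m)=\frac m\eps\int_\R\psi\Bigl(\frac{\rho(x-\eps,x]}m\Bigr)dx .
\]
The upper bound comes from dropping the nonlinear term in \eqref{ric}. For the lower bound we regard $v$ as known and read \eqref{ric} as a defective renewal equation for $\rho$. Up to smoothing, $\rho$ is then a mixture of translates of the reflected solution, and it inherits the integrability of $\psi(v)$. No scaling property and no pointwise bound on $\rho$ is needed. Fixed $m$ detects atoms, $m\asymp\eps$ detects densities, and the intermediate range gives the dimension.

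The link between densities of superprocesses and fundamental solutions of their semilinear equations is classical, see \cite{Fl}. The resulting integral test is the analogue of the condition of B\'enilan and Brezis \cite{BB} for the Laplacian.

\subsection{Main results}
We list the results together with the closest earlier work.

\subsubsection{Existence and representation}
For any superlinear branching mechanism $\psi$, a locally finite kernel defines Feller random measures if and only if it is a \emph{local potential} (Definition \ref{d:lp}). In that case the superprocess representation holds (Theorem \ref{t:rep}). Among probability kernels, the local potentials are exactly the PGID laws. They also include the univariate kernels of infinite mass of \cite{Xu}, which \cite{Zit} leaves aside. The construction follows \cite{Zit}. For the $1/2$-stable subordinator it goes back to Fleischmann and Le Gall \cite{FLG}.

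\subsubsection{Stochastic equations}
Theorem \ref{t:sve} classifies the solvable square-root stochastic Volterra equations, with no prior condition on the sign or regularity of the kernel or on the input. Every nontrivial solution comes from the superprocess construction. Sufficient conditions for existence are given in \cite{AJLP,AJEE,AJ,Xu,AJAS,Zit}, and \cite{Alf} characterizes a related deterministic positivity property of kernels that are finite at the origin. We know of no earlier necessary and sufficient condition for solvability.

\subsubsection{Densities}
The measure $\xi$ is absolutely continuous if $\rho$ has a density $r$ with $\int_0^1\psi(r)<\infty$, purely atomic if $\rho(\{0\})>0$, and singular continuous in every other case (Theorem \ref{t:leb}). This proves the conjecture of \cite{Zit} and strengthens absence of a density to singularity.

For quadratic $\psi$ and PGID $\rho$, the first two cases and the absence of atoms in the third are in \cite{Zit}; see also \cite{PZ,Xu}. Singularity was known at $H=0$, for the local time of super-Brownian motion at a point catalyst \cite{DFLM,FLG}. For fractional kernels with $H\le0$, \cite{JuR} shows that $\xi[0,\cdot]$ is not continuously differentiable, and the failure of absolute continuity is stated in, e.g., \cite[Section 5.1]{AGHH}.

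\subsubsection{Dimension and exact gauge}
If $\psi(z)\asymp z^q$ at infinity, the Hausdorff and packing dimensions of $\xi$ are the lower and upper $L^q$-dimensions of $\rho$, for every local potential (Theorem \ref{t:dim}). In the hyper-rough case both equal $1+2H$, and Theorem \ref{t:gauge} gives the exact Hausdorff gauge, including at $H=0$. In that case the lower bound on the dimension also follows from the H\"older estimate of \cite{JuR}, and the value $1$ at $H=0$ is due to \cite{DF}. For Brownian spatial motion, the corresponding dimensions are in \cite{Del} and the corresponding gauges in \cite{LG}. Our use of a Palm spine follows \cite{DFLM,LGP}. We obtain the exact gauge only for power kernels and quadratic branching.

\subsection{Organization of the paper}
Section \ref{S:setup} contains the definitions. Section \ref{S:rep} states the representation and its converse, Section \ref{S:leb} the Lebesgue decomposition, and Section \ref{S:sing} the results on dimension, with examples. Appendix \ref{A:dw} recalls the formula we need from the theory of superprocesses. The proofs follow in one appendix per section.

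\section{Setup}\label{S:setup}

\subsection{Notation}
Let $\M$ be the locally finite positive measures on $\R_+=[0,\infty)$, with the vague topology, and let $\M^*=\M\setminus\{0\}$. Let $B_c$ be the bounded Borel functions on $\R_+$ with bounded support, and $B_c^+$ the nonnegative ones. Functions and measures on $\R_+$ are extended by zero to $\R$. We write
\[
\ab{\nu,f}=\int f\,d\nu,\qquad \nu^\eps(x)=\nu(x-\eps,x],\qquad Uf(t)=\int f(t+s)\,\rho(ds).
\]
Constants $c,C\in(0,\infty)$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

We use three standard facts about convolution of signed Radon measures on $\R_+$.
\begin{itemize}
\item If $\nu(\{0\})=0$, then $\delta_0-\nu$ has the inverse $\sum_{n\ge0}\nu^{*n}$. Hence every measure with an atom at $0$ is invertible.
\item Titchmarsh's theorem: $\inf\supp(\nu*\nu')=\inf\supp\nu+\inf\supp\nu'$.
\item Convolution is vaguely continuous on $\M$. If $\rho\in\M^*$, $\nu_i\in\M$ and $\{\rho*\nu_i\}$ is vaguely bounded, then so is $\{\nu_i\}$.
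\end{itemize}

\subsection{Feller random measures}
Throughout, $\psi$ is a \emph{superlinear branching mechanism}:
\[
\psi(z)=bz^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\pi(dy)\quad(z\ge0),\qquad \lim_{z\to\infty}\frac{\psi(z)}z=\infty,
\]
with $b\ge0$ and $\int(y\wedge y^2)\,\pi(dy)<\infty$. It is convex and increasing, $\psi(z)=o(z)$ at $0$, and $\psi'$ is concave. Therefore
\begin{equation}\label{growth}
a^2\psi(z)\le\psi(az)\le a\psi(z)\quad\text{for }0\le a\le1 .
\end{equation}

\begin{definition}
Let $\rho\in\M^*$ and $\mu\in\M$. A random element $\xi$ of $\M$ is a \emph{$(\rho,\psi,\mu)$-Feller random measure} if, for every $f\in B_c^+$, equation \eqref{ric} has a solution $v\in B_c^+$ and $\E[e^{-\ab{\xi,f}}]=e^{-\ab{\mu,v}}$.
\end{definition}

For PGID $\rho$ and $\psi(z)=z^2/2$, this is the definition in \cite{Zit}. The next lemma adapts \cite[Proposition 2.4]{Zit}. By our convention, $\psi(z)=0$ for $z<0$.

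\begin{lemma}\label{l:uniq}
For $f\in B_c$, equation \eqref{ric} has at most one solution in $B_c$.
\end{lemma}
\begin{proof}
Let $v,\tilde v$ be solutions vanishing beyond $T$, and let $p=\rho(\{0\})$. Since $\psi$ is nondecreasing and locally Lipschitz,
\[
|v-\tilde v|(t)\le\bigl|v-\tilde v+p(\psi(v)-\psi(\tilde v))\bigr|(t)\le C\int_{(0,T]}|v-\tilde v|(t+s)\,\rho(ds).
\]
If $a$ is so large that $C\int_{(0,T]}e^{-as}\rho(ds)<1$, this forces $\sup_te^{at}|v-\tilde v|(t)=0$.
\end{proof}

We denote the solution by $v[f]$. A nonnegative solution satisfies $v[f]\le Uf$, so it vanishes to the right of $\supp f$. Thus the law of $\xi|_{[0,T]}$ is determined by $\psi$, $\rho|_{[0,T]}$ and $\mu|_{[0,T]}$.

\subsection{Local potentials}
For an unkilled subordinator $L$, possibly zero, and $\kappa\in\R$, put
\[
R_\kappa(A)=\int_0^\infty e^{-\kappa\tau}\,\bP[L_\tau\in A]\,d\tau .
\]
The PGID laws are the measures $R_1$ \cite[Lemma 2.5]{Zit}. By Tonelli's theorem, for $\kappa<\kappa'$,
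\begin{equation}\label{res}
R_\kappa=R_{\kappa'}+(\kappa'-\kappa)R_{\kappa'}*R_\kappa=\sum_{n\ge1}(\kappa'-\kappa)^{n-1}R_{\kappa'}^{*n}.
\end{equation}

\begin{definition}\label{d:lp}
A measure $\rho\in\M^*$ is a \emph{local potential} if, for every $T>0$, there are $L$ and $\kappa\in\R$ with $\rho=R_\kappa$ on $[0,T]$. We call $(L,\kappa)$ a \emph{model} of $\rho$ on $[0,T]$.
\end{definition}

For $\ld\ge0$ let $\rho_\ld=\rho*(\delta_0+\ld\rho)^{-1}$, a signed measure. The following is a local form of the classical correspondence between positive resolvents and convolution semigroups \cite{BF,CN}. We prove it because we assume no bound on the growth of $\rho$ or on the mass of $\rho_\ld$.

\begin{proposition}\label{p:lp}
A measure $\rho\in\M^*$ is a local potential if and only if $\rho_\ld\ge0$ for all $\ld>0$. In that case $\ld\rho_\ld\to\delta_0$ vaguely as $\ld\to\infty$. A probability measure is a local potential if and only if it is PGID.
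\end{proposition}
\begin{proof} See Appendix \ref{A:lp}. \end{proof}

\section{The superprocess representation and its converse}\label{S:rep}

\subsection{The admissible kernels}

\begin{theorem}\label{t:rep}
For $\rho\in\M^*$ and a superlinear branching mechanism $\psi$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is a local potential;
\item equation \eqref{ric} has a solution in $B_c^+$ for every $f\in B_c^+$;
\item a $(\rho,\psi,\mu)$-Feller random measure $\xi$ exists for every $\mu\in\M$.
\end{enumerate}
Suppose that they hold, and let $(L,\kappa)$ be a model of $\rho$ on $[0,T]$. Let $X$ be the superprocess with spatial motion $L$ and branching mechanism $\kappa z+\psi(z)$, started from $\mu|_{[0,T]}$. Then $\xi|_{[0,T]}$ has the law of $\int_0^\infty X_\tau|_{[0,T]}\,d\tau$.
\end{theorem}
\begin{proof} See Appendix \ref{A:rep}. \end{proof}

The superprocess may be critical or supercritical. If one model works for all $T$, as for the kernels of \cite{Xu,Zit}, the same spatial motion and mechanism serve on the whole half-line.

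\subsection{The solvable square-root equations}
The converse above uses the requirement $v\ge0$. For quadratic branching there is a converse that starts from a single solution of a stochastic equation. Let $K$ be a signed Radon measure on $\R_+$ and let $G:\R_+\to\R$. A \emph{solution} of
\begin{equation}\label{sve}
\Gamma_t=G(t)+\int_{[0,t]}N_{t-s}\,K(ds),\qquad \Gamma=[N],
\end{equation}
is a continuous local martingale $N$ with $N_0=0$, on some filtered probability space, whose quadratic variation $\Gamma$ satisfies \eqref{sve} for all $t\ge0$. If $K$ has a locally square-integrable density $k$ and $\Gamma_t=\int_0^tZ_s\,ds$, this is the integrated form of
\[
Z_t=G'(t)+\int_0^tk(t-s)\sqrt{Z_s}\,dB_s .
\]
An additional mean-reversion term $-\ld K*\Gamma$ is removed by convolving with $(\delta_0+\ld K)^{-1}$.

\begin{theorem}\label{t:sve}
Let $K\ne0$ and $G\not\equiv0$. Equation \eqref{sve} has a solution if and only if
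\[
K=\pm\rho\qquad\text{and}\qquad G(t)=(\rho*\mu)[0,t]
\]
for a local potential $\rho$ with $\rho(\{0\})=0$ and some $\mu\in\M^*$. For every solution, $d\Gamma$ is a $(\rho,z^2/2,\mu)$-Feller random measure, so it has the representation of Theorem \ref{t:rep}.
\end{theorem}
\begin{proof} See Appendix \ref{A:sve}. \end{proof}

\section{The Lebesgue decomposition}\label{S:leb}

\subsection{Three pure types}
Write $\bar\rho=\rho|_{[0,1]}$, and consider the condition
\begin{equation}\label{test}
\bar\rho(dt)=r(t)\,dt\quad\text{with}\quad\int_0^1\psi(r(t))\,dt<\infty .
\end{equation}
For a local potential, the interval $[0,1]$ can be replaced by any longer bounded one, and by $\R_+$ if $\rho$ is PGID (Appendix \ref{A:red}).

\begin{theorem}\label{t:leb}
Let $\xi$ be a $(\rho,\psi,\mu)$-Feller random measure with $\mu\ne0$. Almost surely, $\xi\ne0$ and
\begin{enumerate}
\item $\xi$ is purely atomic, if $\rho(\{0\})>0$;
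\item $\xi$ is absolutely continuous, if \eqref{test} holds;
\item $\xi$ is diffuse and singular with respect to Lebesgue measure, in all other cases.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{A:leb}. \end{proof}

Together with \cite[Proposition 4.6]{Zit}, this settles the conjecture.

\begin{corollary}\label{c:conj}
Let $\rho$ be PGID, $\psi(z)=z^2/2$ and $\mu\in\M^*$. If $\rho$ has a locally square-integrable density, then $\xi$ has a density $Z$ with $\E\int_0^TZ_t^2\,dt<\infty$ for all $T$. Otherwise $\xi$ is almost surely nonzero and singular.
\end{corollary}

\begin{remark}
Superlinearity cannot be dropped. For $\psi(z)=e^{-z}-1+z$, $\rho=\delta_0$ and Lebesgue $\mu$, the process $\xi[0,\cdot]$ is a subordinator whose Laplace exponent is the inverse of $z+\psi(z)$. It has both jumps and the drift $1/2$.
\end{remark}

\subsection{The mass near a typical point}\label{s:typ}
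In this subsection $\rho$ is PGID.

\begin{lemma}\label{l:cluster}
There is a $\sigma$-finite measure $\bN(d\zeta)$ on the finite nonzero measures on $\R_+$ such that, for $f\in B_c^+$,
\begin{equation}\label{lk}
v[f](t)=\bN\bigl[1-e^{-\ab{\zeta,f(t+\cdot)}}\bigr],\qquad \bN[\ab{\zeta,f}]=\ab{\rho,f}.
\end{equation}
Hence $\xi$ has the law of $\sum_i\zeta_i(\cdot-t_i)$, where $(t_i,\zeta_i)$ are the points of a Poisson process with intensity $\mu\otimes\bN$.
\end{lemma}

We call $\zeta$ a \emph{cluster}. Define a probability measure and a random variable by
\[
\Q(d\zeta,dt,du)=\bN(d\zeta)\,\zeta(dt)\,1_{(0,1)}(u)\,du,\qquad Y_\eps=\zeta^\eps(t+u\eps).
\]
Thus $Y_\eps$ is the mass of an interval of length $\eps$ placed uniformly around a typical point $t$. The function $\chi(y)=(1-e^{-y})/y$ decreases strictly from $\chi(0)=1$ to $\chi(\infty)=0$. Put
\[
\gamma(\eps,m)=\Q[\chi(Y_\eps/m)],\qquad \Lambda(\eps,m)=\frac m\eps\int_\R\psi(\rho^\eps(x)/m)\,dx .
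\]

\begin{proposition}\label{p:key}
For all $\eps,m>0$ we have $\gamma^4\Lambda/30\le1-\gamma\le\Lambda$.
\end{proposition}
\begin{proof} See Appendix \ref{A:key}, which also proves Lemma \ref{l:cluster}. \end{proof}

\section{The singular case}\label{S:sing}

\subsection{Dimension}
For $q\in(1,2]$ let
\[
h_q(\eps)=\Bigl(\frac1\eps\int_\R\bar\rho^{\,\eps}(x)^q\,dx\Bigr)^{1/(q-1)}.
\]
The lower and upper limits of $\log h_q(\eps)/\log\eps$ as $\eps\to0$ are the lower and upper \emph{$L^q$-dimensions} of $\bar\rho$. For $q=2$ they are its correlation dimensions.

\begin{theorem}\label{t:dim}
Let $\xi$ be a $(\rho,\psi,\mu)$-Feller random measure with $\mu\ne0$, and suppose that $\psi(z)\asymp z^q$ on $[1,\infty)$. Almost surely, for $\xi$-a.e.\ $t$,
\begin{equation}\label{local}
\log\xi[t-\eps,t+\eps]=\log h_q(\eps)+O(\log\log(1/\eps))\quad\text{as }\eps\to0 .
\end{equation}
In particular, the Hausdorff and packing dimensions of $\xi$ are the lower and upper $L^q$-dimensions of $\bar\rho$.
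\end{theorem}
\begin{proof} See Appendix \ref{A:dim}. \end{proof}

\subsection{The exact gauge in the hyper-rough range}
For small $\eps$ put
\[
g(\eps)=\begin{cases}\eps^{2\alpha}\log\log(1/\eps),&0<\alpha<1/2,\\
\eps\log(1/\eps)\log\log\log(1/\eps),&\alpha=1/2,\end{cases}
\]
and let $\mathcal H^g$ be the Hausdorff measure with gauge $g$.

\begin{theorem}\label{t:gauge}
Let $\xi$ be a $(\rho,z^2/2,\mu)$-Feller random measure, where $\rho$ has a density $r(t)\asymp t^{\alpha-1}$ on $(0,1]$ and $\alpha\in(0,1/2]$. Almost surely, $\xi$ charges no $\mathcal H^g$-null set and is carried by a set of $\sigma$-finite $\mathcal H^g$-measure.
\end{theorem}
\begin{proof} See Appendix \ref{A:gauge}. \end{proof}

\subsection{Examples}

\begin{example}[Power kernels]\label{e:power}
Let $r(t)\asymp t^{\alpha-1}$ on $(0,1]$ with $\alpha\in(0,1]$, as for the fractional, Mittag-Leffler and tempered kernels. For small $\eps$,
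\[
h_q(\eps)^{q-1}\asymp\eps^{q-1}\int_\eps^1x^{q(\alpha-1)}dx .
\]
If $\psi(z)\asymp z^q$, then $\xi$ has a density exactly when $\alpha>1-1/q$, and its dimension is $\min\{1,q\alpha/(q-1)\}$. For $q=2$ we have $h_2(\eps)\asymp\eps^{2\alpha}$ if $\alpha<1/2$, and $h_2(\eps)\asymp\eps\log(1/\eps)$ if $\alpha=1/2$. The hyper-rough integrated variance is therefore a continuous nondecreasing function whose derivative vanishes almost everywhere.
\end{example}

\begin{example}[Logarithmic corrections]
Let $\psi(z)=z^2/2$ and $\rho=R_1$, where $L$ has no drift and L\'evy density $t^{-3/2}\log^\beta(1/t)$ on $(0,1)$, with $\beta\ge0$. By the Fourier computation in \cite[Example 4.24]{Zit}, $\rho$ has a density in $L^2(\R_+)$ exactly when $\beta>1/2$. Hence $\xi$ is singular for $\beta\le1/2$.
\end{example}

\begin{example}[The gamma subordinator]
Let $\psi(z)=z^2/2$ and $\rho=R_1$, where $L$ is the gamma subordinator. Then $\rho[0,\eps]\asymp1/\log(1/\eps)$ and $h_2(\eps)\ge\rho[0,\eps/2]^2/2$. The measure $\xi$ has no atoms and has packing dimension zero, although $\rho$ is absolutely continuous.
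\end{example}

\appendix

\section{Dawson--Watanabe superprocesses}\label{A:dw}
Let $P_\tau f(t)=\E[f(t+L_\tau)]$ and $\phi(z)=\kappa z+\psi(z)$, with $\kappa\in\R$. The superprocess $X$ with spatial motion $L$ and mechanism $\phi$ is a Markov process with weakly right-continuous paths in the finite measures on $\R_+$. Write $\xi_\tau=\int_0^\tau X_\sigma\,d\sigma$. For finite $\mu$ and bounded Borel $F,f\ge0$,
\begin{equation}\label{dw}
\E^\mu\bigl[e^{-\ab{X_\tau,F}-\ab{\xi_\tau,f}}\bigr]=e^{-\ab{\mu,v_\tau}},
\end{equation}
where $v_\tau$ is the unique nonnegative solution, bounded on bounded $\tau$-intervals, of
\begin{equation}\label{mild}
v_\tau+\int_0^\tau P_\sigma\phi(v_{\tau-\sigma})\,d\sigma=P_\tau F+\int_0^\tau P_\sigma f\,d\sigma .
\end{equation}
An equivalent equation results from replacing $\phi$ by $\psi$ and $P_\sigma$ by $e^{-\kappa\sigma}P_\sigma$. See \cite[Chapters 2 and 5]{Li}.

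\section{Proofs for Section \ref{S:setup}}

\subsection{Proof of Proposition \ref{p:lp}}\label{A:lp}
If $(L,\kappa)$ is a model on $[0,T]$, then \eqref{res} gives $\rho_\ld=R_{\kappa+\ld}\ge0$ there.

Conversely, suppose that $e_\ld:=\ld\rho_\ld\ge0$ for all $\ld>0$. By definition,
\begin{equation}\label{yosida}
\ld(\delta_0-e_\ld)*\rho=e_\ld .
\end{equation}
So $e_\ld*\rho\le\rho$, and $\{e_\ld\}$ is vaguely bounded. Each limit point $e$ as $\ld\to\infty$ satisfies $(\delta_0-e)*\rho=0$. By Titchmarsh's theorem, $e_\ld\to\delta_0$.

The map $D\nu(dt)=t\,\nu(dt)$ is a derivation of the convolution algebra. Hence $D\rho_\ld=D\rho*(\delta_0+\ld\rho)^{-2}$, and the positive measures $\eta_\ld=\ld De_\ld$ satisfy $\rho*\rho*\eta_\ld=e_\ld*e_\ld*D\rho$. They are therefore vaguely bounded. Fix $T$, and $S>T$ with $\rho[0,S)>0$. Along a sequence $\ld\to\infty$, the restrictions $\eta_\ld|_{[0,S]}$ converge weakly to some $\eta$. Put
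\[
\mathcal A_\eta\vp(t)=\int_{[0,S]}\int_0^1\vp'(t+us)\,du\,\eta(ds).
\]
This is the generator of the subordinator $L$ with drift $\eta(\{0\})$ and L\'evy measure $s^{-1}\eta(ds)$ on $(0,S]$. Testing \eqref{yosida} against $\vp\in C_c^1([0,S))$ gives
\[
\ab{\rho,\kappa_\ld\vp-\mathcal A_{\eta_\ld}\vp}=\ab{e_\ld,\vp},\qquad \kappa_\ld=\ld(1-e_\ld[0,S]).
\]
A choice of $\vp$ with $\ab{\rho,\vp}>0$ shows that $\kappa_\ld$ converges to some $\kappa\in\R$. Thus $\ab{\rho,\kappa\vp-\mathcal A_\eta\vp}=\vp(0)$ for all $\vp\in C_c^1([0,S))$.

Take $\kappa'>\max(\kappa,0)$, $f\in C_c^1([0,S))$ and $\vp=\int f(\cdot+s)R_{\kappa'}(ds)$. Then $\vp\in C_c^1([0,S))$ and $\kappa'\vp-\mathcal A_\eta\vp=f$. It follows that $\rho=R_{\kappa'}+(\kappa'-\kappa)R_{\kappa'}*\rho$ on $[0,S)$. Iterating, we see that the series in \eqref{res} is dominated by $\rho$ on $[0,T]$. Its terms then tend to zero there, and so does the remainder $(\kappa'-\kappa)^nR_{\kappa'}^{*n}*\rho$. Hence $\rho=R_\kappa$ on $[0,T]$.

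Finally, let $\rho$ be a probability with all $\rho_\ld\ge0$. From $\rho=\rho_\ld+\ld\rho_\ld*\rho$ we get $\rho_\ld(\R_+)=1/(1+\ld)$ and $\rho=\sum_{n\ge1}\ld^{n-1}\rho_\ld^{*n}$. So $\rho$ is a geometric compound with an arbitrary parameter $1/(1+\ld)$, which is the defining property of PGID laws \cite[Definition 2.1]{Zit}. The converse holds because PGID laws have the form $R_1$. \qed

\section{Proofs for Section \ref{S:rep}}

\subsection{Proof of Theorem \ref{t:rep}}\label{A:rep}
The implication $(3)\Rightarrow(2)$ is part of the definition.

$(2)\Rightarrow(1)$. Fix $\ld,T,a>0$ and a Borel set $B\subseteq[0,T]$. Let $f=1_B+a1_{[0,T]}$ and $u(t)=\int f(t+s)\,\rho_\ld(ds)$. Then $u$ is bounded, vanishes beyond $T$, and satisfies $u=U(f-\ld u)$. For $A>0$, the function $Au$ solves \eqref{ric} with $f$ replaced by
\[
F=Af+\psi(Au)-\ld Au .
\]
By superlinearity, $\psi(z)-\ld z$ is bounded below on $\R$. Hence $F\in B_c^+$ for large $A$, and (2) and Lemma \ref{l:uniq} give $Au\ge0$. In particular, $\rho_\ld(B)+a\rho_\ld[0,T]=u(0)\ge0$. Let $a\to0$ and apply Proposition \ref{p:lp}.

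$(1)\Rightarrow(3)$. Take $X$ as in the statement, and $f\in B_c^+$ vanishing beyond $T$. With $F=0$, Appendix \ref{A:dw} gives
\[
v_\tau+\int_0^\tau e^{-\kappa\sigma}P_\sigma\psi(v_{\tau-\sigma})\,d\sigma=\int_0^\tau e^{-\kappa\sigma}P_\sigma f\,d\sigma\le Uf .
\]
By \eqref{dw} with $\mu=\delta_t$, the functions $v_\tau$ increase to a limit $v\le Uf$. Monotone convergence yields $v+U\psi(v)=Uf$ and $\E[e^{-\ab{\xi_\infty,f}}]=e^{-\ab{\mu,v}}$. Taking $f=a1_{[0,T]}$ and $a\to0$ shows that $\xi_\infty[0,T]<\infty$ a.s. By Lemma \ref{l:uniq}, the laws of $\xi_\infty|_{[0,T]}$ obtained for different $T$ are consistent. Their projective limit is the required law. \qed

\subsection{Proof of Theorem \ref{t:sve}}\label{A:sve}
The idea is that $d\Gamma$ stays positive under every change of measure. Its means under such changes isolate the resolvents of $K$.

\emph{Step 1: changes of measure.} Let $N$ be a solution on $[0,T]$, so that $G$ is continuous. Let $\theta$ be a bounded Borel function on $[0,T]$, and assume that $K(\{0\})=0$ or $\theta=0$. Put $\tilde N=N-\int\theta\,d\Gamma$ and $\tilde N_t^*=\sup_{s\le t}|\tilde N_s|$. Equation \eqref{sve} gives $\Gamma\le C(1+\tilde N^*)+\|\theta\|_\infty|K|*\Gamma$. Convolving with the positive measure $(\delta_0-\|\theta\|_\infty|K|)^{-1}$, we obtain $\Gamma\le C(1+\tilde N^*)$ on $[0,T]$, with deterministic $C$.

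Let $\mathcal E$ be the stochastic exponential of $\int\theta\,dN$, let $\sigma_n=T\wedge\inf\{t:\Gamma_t\ge n\}$, and let $\bP_n=\mathcal E_{\sigma_n}\cdot\bP$. By Girsanov's theorem and Doob's inequality,
\[
\E_n[\Gamma_{\sigma_n}]\le C\bigl(1+2\,\E_n[\Gamma_{\sigma_n}]^{1/2}\bigr).
\]
These expectations are therefore bounded in $n$, and $\E[\mathcal E_T]\ge\bP_n[\sigma_n=T]\ge1-C/n$. So $\bP^\theta=\mathcal E_T\cdot\bP$ is a probability. Under it, $\Gamma_T$ is integrable and $\tilde N$ is a square-integrable martingale.

Now take expectations in \eqref{sve}. For $\theta=0$ we find $G=\E[\Gamma]$, so $\beta=dG$ belongs to $\M^*$. In general, the mean $m_\theta$ of $d\Gamma$ under $\bP^\theta$ satisfies
\begin{equation}\label{mean}
0\le m_\theta=\beta+K*(\theta m_\theta)\quad\text{on }[0,T].
\end{equation}
If $K(\{0\})\ne0$, then $N=K^{-1}*(\Gamma-G)$ has finite variation. It then vanishes, and so does $G$. Hence $K(\{0\})=0$ whenever a solution exists.

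\emph{Step 2: the sign of $K$.} For $z\in\R$, let $m^z=(\delta_0-zK)^{-1}*\beta$. It is positive by \eqref{mean} with constant $\theta$, and it is carried by $[t_0,\infty)$, where $t_0=\inf\supp\beta$. Fix $\eps>0$ and $I=[0,t_0+\eps]$. We claim that $|z|\,m^z(I)$ is unbounded on $\R$.

Otherwise $m^z(I)\to0$ as $|z|\to\infty$, and $|z|\,m^z|_I$ has weak limit points $\nu_\pm\ge0$ as $z\to\pm\infty$. By \eqref{mean}, $\beta\pm K*\nu_\pm=0$ on $[0,t_0+\eps)$. Thus $K*(\nu_++\nu_-)$ vanishes there. Since $\supp\nu_+\subseteq\supp(\nu_++\nu_-)$, Titchmarsh's theorem shows that $K*\nu_+$ vanishes there too. Then so does $\beta$, contrary to the choice of $t_0$.

The quantity $m^z(I)$ is continuous in $z$ and nondecreasing in $\eps$. So $|z|\,m^z(I)$ is unbounded in one of the directions $z\to\pm\infty$ for all $\eps$ simultaneously. After replacing $(K,N)$ by $(-K,-N)$ if necessary, this direction is $+\infty$.

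\emph{Step 3: the kernel and the input.} Fix $\ld\ge0$ and put $K_\ld=K*(\delta_0+\ld K)^{-1}$. Apply \eqref{mean}, for arbitrarily large $T$, with $\theta=z$ on $I$ and $\theta=-\ld$ elsewhere. Then $m_\theta=m^z$ on $I$, so $\theta m_\theta=-\ld m_\theta+(z+\ld)m^z|_I$. Solving \eqref{mean} gives
\[
0\le m^{-\ld}+(z+\ld)\,K_\ld*(m^z|_I).
\]
Divide by $(z+\ld)m^z(I)$, along a sequence on which this tends to $+\infty$. A subsequential limit gives $K_\ld*\nu_\eps\ge0$ for a probability $\nu_\eps$ on $[t_0,t_0+\eps]$. Letting $\eps\to0$ yields $K_\ld\ge0$. The case $\ld=0$ shows that $\rho:=K$ is positive, and it is a local potential by Proposition \ref{p:lp}.

The positive measures $\ld m^{-\ld}$ satisfy $\rho*(\ld m^{-\ld})=\ld\rho_\ld*\beta\to\beta$ as $\ld\to\infty$. They therefore have a vague limit point $\mu$, and $\rho*\mu=\beta$. This proves necessity.

\emph{Step 4: the law.} Let $\xi=d\Gamma$. By the stochastic Fubini theorem, \eqref{sve} is the identity
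\[
\ab{\xi,\vp}=\ab{\mu,U\vp}+\int U\vp\,dN
\]
for $\vp=1_{[0,t]}$. A monotone class argument extends it to $\vp\in B_c$. Take $\vp=f-v^2/2$, where $v=v[f]$ is provided by Theorem \ref{t:rep}. Then
\[
e^{-\ab{\xi,f}}=e^{-\ab{\mu,v}}\exp\Bigl(-\int v\,dN-\frac12\int v^2\,d\Gamma\Bigr).
\]
The last factor has mean one by Step 1, so $\xi$ is a Feller random measure.

The same argument identifies the law of $\Gamma$ for a solution on $[0,T]$. It identifies the law of $N$ too, since $N$ is the pointwise limit of $\ld\rho_\ld*N=\ld(\delta_0+\ld\rho)^{-1}*(\Gamma-G)$.

\emph{Step 5: existence.} Let $\rho$ and $\mu$ be as in the statement, with $K=\rho$, and let $(L,\kappa)$ be a model on $[0,T]$. The PGID law $R_1$ has no atom at $0$. By \cite[Propositions 3.14 and 4.1]{Zit}, there is a continuous martingale $N'$ with $N'_0=0$ whose quadratic variation satisfies $\Gamma=R_1*(F+N')$, where $F(t)=\mu[0,t]$.

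Apply Step 1 with $\theta=1-\kappa$. Under $\bP^\theta$, the process $N=N'-\theta\Gamma$ is a martingale on $[0,T]$, and $(\delta_0-\theta R_1)*\Gamma=R_1*(F+N)$. By \eqref{res}, this says that $\Gamma=\rho*(F+N)$ on $[0,T]$. By Step 4, the laws of these solutions are consistent in $T$. The coordinate process under their projective limit is a solution on $\R_+$. \qed

\section{Proofs for Section \ref{S:leb}}

\subsection{Proofs of Lemma \ref{l:cluster} and Proposition \ref{p:key}}\label{A:key}
Lemma \ref{l:uniq} gives $v[f](t)=v[f(t+\cdot)](0)$. The $(\rho,\psi,\delta_0)$-Feller random measure is infinitely divisible, since its log-Laplace functional is linear in the immigration. Its L\'evy--Khintchine representation \cite[Chapter 3]{Kal} reads
\[
v[f](0)=\ab{\beta,f}+\bN[1-e^{-\ab{\zeta,f}}]
\]
for some $\beta\in\M$. As $T\to\infty$, the function $v[\ld1_{[0,T]}]$ increases to a constant $z$ with $z+\psi(z)=\ld$. By superlinearity, $\ld\beta(\R_+)\le z=o(\ld)$ as $\ld\to\infty$, so $\beta=0$. Since $\psi(z)=o(z)$ at $0$, we have $v[af]/a\to Uf$ as $a\to0$. This gives the mean in \eqref{lk}, and shows that $\zeta$ is finite $\bN$-a.e. The Poisson representation follows by comparing Laplace functionals. Lemma \ref{l:cluster} is proved.

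For the proposition, let $w(x)=\bN[1-e^{-\zeta^\eps(x)/m}]$. By \eqref{lk}, $v[m^{-1}1_{(x-\eps,x]}](t)=w(x-t)$. So \eqref{ric} at $t=0$ reads
\begin{equation}\label{fwd}
w+\rho*\psi(w)=\rho^\eps/m\quad\text{on }\R .
\end{equation}
Since $t\in(x-\eps,x]$ exactly when $x\in[t,t+\eps)$, Tonelli's theorem gives
\[
\frac m\eps\int w=\bN\Bigl[\frac1\eps\int\zeta^\eps(x)\,\chi(\zeta^\eps(x)/m)\,dx\Bigr]=\gamma>0 .
\]
Put $k=(m/\eps)\psi(w)$ and $j=\eps^{-1}1_{[0,\eps)}$. Then \eqref{fwd} becomes
\begin{equation}\label{renew}
\rho*j=(m/\eps)\,w+\rho*k .
\end{equation}
Integration gives $\int k=1-\gamma$. As $w\le\rho^\eps/m$, we conclude that $1-\gamma\le\Lambda$.

For the other bound, consider the probability density $p(x)=(\gamma/\eps)e^{\gamma x/\eps}1_{\{x\le0\}}$. For $s\ge0$ we have $p(x-s)\ge(1-\gamma s/\eps)p(x)$, and hence $p*j\ge(1-\gamma/2)p$. Let $y=\frac{\gamma\eps}{2m}\,\rho*p$. Convolving \eqref{renew} with $\frac{\gamma\eps}{2m}p$ gives
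\[
(1-\gamma/2)\,y\le(\gamma/2)\,p*w+k*y .
\]
The weights on the right have total mass $\gamma/2+(1-\gamma)=1-\gamma/2$. By Jensen's inequality,
\[
(1-\gamma/2)\,\psi(y)\le(\gamma/2)\,p*\psi(w)+k*\psi(y).
\]
The function $y$ is bounded and integrable, so $\psi(y)$ is integrable. Integrating and cancelling, we obtain
\[
\int\psi(y)\le\int\psi(w)=(1-\gamma)\,\eps/m .
\]
Finally, $p\ge\gamma/(e\eps)$ on $[-\eps,0]$, so $y(x-\eps)\ge\frac{\gamma^2}{2e}\,\rho^\eps(x)/m$. By \eqref{growth}, $\gamma^4\Lambda\le4e^2(1-\gamma)$, and $4e^2<30$. \qed

\subsection{Reduction to a cluster with a PGID kernel}\label{A:red}
Call a Borel set $\mathcal C\subseteq\M$ a \emph{band} if it is closed under translations to the right and under locally finite countable sums, and if $\nu'\ll\nu\in\mathcal C$ implies $\nu'\in\mathcal C$.

The three classes in Theorem \ref{t:leb} are bands, and so is the class in Theorem \ref{t:gauge}. The measures satisfying \eqref{local} almost everywhere also form a band. Indeed, if $\nu'\ll\nu$, then by the differentiation theorem $\nu'[t-\eps,t+\eps]/\nu[t-\eps,t+\eps]$ has a limit in $(0,\infty)$ for $\nu'$-a.e.\ $t$. All five classes are Borel, because each is described by the behaviour of $\nu[t-\eps,t+\eps]$ as $\eps\to0$ at $\nu$-a.e.\ $t$. For Theorem \ref{t:gauge}, the condition is that the upper $g$-density be positive and finite \cite{RT}.

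\begin{lemma}\label{l:red}
Let $\xi$ be a $(\rho,\psi,\mu)$-Feller random measure and $T\ge1$. There are a PGID $\tilde\rho$ and a superlinear mechanism $\tilde\psi$ with the following properties.
\begin{enumerate}
\item $\tilde\psi(z)\le Cz^2$, and $\tilde\psi\asymp\psi$ on $[1,\infty)$. If $\psi(z)=z^2/2$, then $\tilde\psi=\psi$.
\item $\rho|_{[0,T]}\le\tilde\rho*\nu_1$ and $\tilde\rho\le\bar\rho*\nu_2$ for some finite $\nu_1,\nu_2\in\M$. Moreover, $c\rho-C\rho*\rho\le\tilde\rho\le C\rho$ on $[0,T]$.
\item A band that contains almost every $(\tilde\rho,\tilde\psi)$-cluster contains $\xi|_{[0,T]}$ a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Esscher transform of a branching mechanism, as in \cite{AD}. Take a model $(L,\kappa)$ on $[0,T]$, put $\phi(z)=\kappa z+\psi(z)$, and choose $\theta>0$ with $\phi(\theta)>0$. Then $\kappa'=\phi'(\theta)>\max(\kappa,0)$, and
\[
\phi(z+\theta)-\phi(\theta)=\kappa'z+\psi_\theta(z),
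\]
where $\psi_\theta$ is obtained from $\psi$ by replacing $\pi(dy)$ with $e^{-\theta y}\pi(dy)$. We have $\psi(z)-\psi'(\theta)z\le\psi_\theta(z)\le\min(\psi(z),Cz^2)$. Define
\[
\tilde\rho=\kappa'R_{\kappa'},\qquad\tilde\psi(z)=\psi_\theta(\kappa'z)/\kappa'^2 .
\]
Then (1) follows from \eqref{growth}.

All of (2) follows from \eqref{res}, except the bound involving $\nu_2$. For that, let $S=\inf\{\tau:L_\tau>1\}$ and $\eta(A)=\E[e^{-\kappa'S};S<\infty,L_S\in A]$. Since $S>0$ a.s., $\eta(\R_+)<1$. The strong Markov property gives $R_{\kappa'}\le\bar\rho+R_{\kappa'}*\eta$, so we may take $\nu_2=\kappa'\sum_{n\ge0}\eta^{*n}$.

For (3), we may assume that $\mu$ is carried by $[0,T]$. Let $X$ and $X'$ be the superprocesses with motion $L$ and mechanisms $\phi$ and $\kappa'z+\psi_\theta(z)$, with occupation measures $\xi_\tau$ and $\xi'_\tau$. By Theorem \ref{t:rep} and a rescaling of \eqref{ric}, $\kappa'^2\xi'_\infty$ agrees in law on $[0,T]$ with a $(\tilde\rho,\tilde\psi,\kappa'\mu)$-Feller random measure. By Lemma \ref{l:cluster}, $\xi'_\infty|_{[0,T]}$ is a.s.\ in the band, and hence so is each $\xi'_\tau|_{[0,T]}$.

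If $v'_\tau$ solves \eqref{mild} for $X'$ with data $(0,f)$, then $\theta+v'_\tau$ solves it for $X$ with data $(\theta,f+\phi(\theta))$. By \eqref{dw}, the law of $\xi'_\tau$ is the law of $\xi_\tau$ under the strictly positive density
\[
\exp\bigl(\theta\ab{\mu,1}-\theta\ab{X_\tau,1}-\phi(\theta)\ab{\xi_\tau,1}\bigr).
\]
So each $\xi_\tau|_{[0,T]}$ is a.s.\ in the band. The same then holds for $\xi_\infty|_{[0,T]}=\sum_n(\xi_{n+1}-\xi_n)|_{[0,T]}$.
\end{proof}

For finite measures, consider the property of having a density $r$ with $\int\psi(r)<\infty$. It depends only on the order of $\psi$ on $[1,\infty)$. By Jensen's inequality and \eqref{growth}, it is preserved by convolution with a finite measure. Part (2) thus shows that it holds for all of $\bar\rho$, $\rho|_{[0,T]}$ and $\tilde\rho$, or for none. If $\rho$ is PGID, the argument for $\nu_2$ applies with $\kappa'=1$, and $\rho$ itself joins this list. Part (2) also shows that $\rho$ has an atom at $0$ exactly when $\tilde\rho$ does and, by Minkowski's inequality, that $\int(\tilde\rho^{\,\eps})^q\asymp\int(\bar\rho^{\,\eps})^q$.

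Since $T$ is arbitrary, it suffices to prove the band properties in Theorems \ref{t:leb}, \ref{t:dim} and \ref{t:gauge} for $\bN$-a.e.\ cluster. In doing so, we assume from now on that $\rho$ is PGID and $\psi(z)\le Cz^2$, and we use the whole of $\rho$ in place of $\bar\rho$ in \eqref{test} and in $h_q$.

\subsection{Proof of Theorem \ref{t:leb}}\label{A:leb}
If $\mu[0,T)>0$, then right-continuity of the superprocess in Theorem \ref{t:rep} gives $X_\tau[0,T)>0$ for all small $\tau$. So $\xi\ne0$ a.s. For the rest we use the reduction.

As $\eps\to0$, we have $Y_\eps\to\zeta(\{t\})$. By the differentiation theorem, $Y_\eps/\eps$ converges $\Q$-a.s.\ to a limit $\Delta\in(0,\infty]$. This limit is finite almost everywhere for the absolutely continuous part of $\zeta$, and infinite almost everywhere for its singular part. By bounded convergence,
\begin{equation}\label{limits}
\lim_{\eps\to0}\gamma(\eps,m)=\Q[\chi(\zeta(\{t\})/m)],\qquad
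\lim_{\eps\to0}\gamma(\eps,A\eps)=\Q[\chi(\Delta/A)].
\end{equation}
We combine these limits with Proposition \ref{p:key}.

Suppose that $p=\rho(\{0\})>0$. Then $\Lambda(\eps,m)\ge m\psi(p/m)$, which tends to infinity as $m\to0$. Hence $\Q[\zeta(\{t\})=0]\le(30/(m\psi(p/m)))^{1/4}\to0$, and $\zeta$ is purely atomic.

Suppose that $\rho(\{0\})=0$. The strong Markov property of $L$ gives $\sup_x\rho^\eps(x)\le\rho[0,\eps]\to0$. Since $\int\rho^\eps=\eps$ and $\psi(z)=o(z)$ at $0$, we get $\Lambda(\eps,1)\to0$. So $\gamma(\eps,1)\to1$, and $\zeta$ is diffuse by \eqref{limits}.

Suppose that \eqref{test} holds. By Jensen's inequality, $\Lambda(\eps,A\eps)\le\int A\psi(r/A)$. The right side tends to $0$ as $A\to\infty$, by \eqref{growth} and dominated convergence. Hence $\Q[\Delta<\infty]=\lim_{A\to\infty}\Q[\chi(\Delta/A)]=1$, and $\zeta$ is absolutely continuous.

Suppose that \eqref{test} fails. We claim that $\Lambda(\eps,\eps)=\int\psi(\rho^\eps/\eps)\to\infty$. If it stayed bounded along a sequence, the probability densities $\rho^\eps/\eps$ would be uniformly integrable along it, by superlinearity. Their weak limit $\rho$ would then have a density $r$, and Fatou's lemma would give $\int\psi(r)<\infty$. This proves the claim. Therefore $\gamma(\eps,\eps)\to0$, so $\Delta=\infty$ $\Q$-a.s., and $\zeta$ is singular. \qed

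\section{Proofs for Section \ref{S:sing}}

\subsection{Proof of Theorem \ref{t:dim}}\label{A:dim}
After the reduction, $c(z^q-z)\le\psi(z)\le Cz^q$ for all $z\ge0$. Writing $h=h_q(\eps)$, we get
\[
c(a^{1-q}-1)\le\Lambda(\eps,ah)\le Ca^{1-q}\quad\text{for all }a>0 .
\]
For large $A$, Proposition \ref{p:key} and Markov's inequality give, uniformly in $\eps$,
\[
\Q[Y_\eps\ge Ah]\le\frac{1-\gamma(\eps,Ah)}{1-\chi(1)}\le CA^{1-q},\qquad
\Q[Y_\eps\le h/A]\le\frac{\gamma(\eps,h/A)}{\chi(1)}\le CA^{(1-q)/4}.
\]
Take $\eps=2^{-n}$ and $A=n^{5/(q-1)}$. By the Borel--Cantelli lemma, $\log Y_\eps=\log h_q(\eps)+O(\log n)$ along this sequence, $\Q$-a.s.

For $\eps\le\eps'\le2\eps$ we have $\rho^\eps\le\rho^{\eps'}\le\rho^\eps+\rho^\eps(\cdot-\eps)$, so $h_q(\eps')\asymp h_q(\eps)$. The interval defining $Y_\eps$ lies between the open intervals with centre $t$ and radii $\min(u,1-u)\eps$ and $\eps$. This gives \eqref{local}. The Hausdorff and packing dimensions of a measure equal its lower and upper local dimensions when these are almost everywhere constant, which gives the last assertion. \qed

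\subsection{Proof of Theorem \ref{t:gauge}}\label{A:gauge}
By Lemma \ref{l:red}, we may assume that $\rho=R_1$, that $\psi(z)=z^2/2$, and that $r(t)\asymp t^{\alpha-1}$ on some interval $(0,t_1]$. The order of $h=h(\eps)=\eps^{-1}\int(\rho^\eps)^2$ is given in Example \ref{e:power}.

\emph{Step 1: moments.} Since $\bN[1-e^{-\ld\zeta(\R_+)}]=\sqrt{1+2\ld}-1$, the total mass of a cluster has finite moments of all orders $n\ge1$. Let $u_n(x)=\bN[\zeta^\eps(x)^n]/n!$. Differentiating \eqref{fwd} with respect to $1/m$ at zero gives
\begin{equation}\label{rec}
u_1=\rho^\eps,\qquad u_n=\frac12\sum_{i=1}^{n-1}\rho*(u_iu_{n-i})\quad(n\ge2).
\end{equation}
For $p=1,2$, let $|F|_p$ be the $\ell^p$-norm of the sequence $\bigl(\sup_{[k\eps,(k+1)\eps)}|F|\bigr)_{k\in\mathbb Z}$. Then $|FF'|_1\le|F|_2|F'|_2$. Bounding $|F|$ by a step function shows that $|\rho*F|_p\le|\rho^\eps|_p|F|_1$. Moreover, $|\rho^\eps|_1\le2$ and $|\rho^\eps|_2^2\le\eps^{-1}\int(\rho^{3\eps})^2\le9h$.

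Let $a_1=1$ and $a_n=\frac12\sum_{i=1}^{n-1}a_ia_{n-i}$. The numbers $2^{n-1}a_n$ are the Catalan numbers, so $a_n\le2^{n-1}$. Induction in \eqref{rec} gives $|u_n|_2\le a_n(9h)^{n-1/2}$ and $|u_n|_1\le2a_n(9h)^{n-1}$. For the grid $\mathcal I_\eps=\{((k-1)\eps,k\eps]:k\in\mathbb Z\}$, it follows that
\begin{equation}\label{mom}
\bN\Bigl[\sum_{I\in\mathcal I_\eps}\zeta(I)^n\Bigr]\le2\,n!\,(18h)^{n-1}.
\end{equation}

\emph{Step 2: $\zeta$ charges no $\mathcal H^g$-null set.} Let $I_j(t)$ be the interval of $\mathcal I_{2^{-j}}$ containing $t$. Let $\eps=2^{-l}$ and $M_l=\max_{0\le j\le l}2^j\zeta(I_j(t))$. The set $\{t:M_l>a\}$ is a disjoint union of dyadic intervals $J$ with $|J|\ge\eps$ and $\zeta(J)>a|J|$. For each of them, Jensen's inequality gives
\[
\sum_{I\in\mathcal I_\eps,\,I\subseteq J}\zeta(I)^n\ge\zeta(J)\,(a\eps)^{n-1}.
\]
Sum over $J$, and use \eqref{mom} and $n!\le n^{n-1}$. This yields $\Q[M_l>50\,nh/\eps]\le2e^{1-n}$.

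Take $n=\lceil2\log k\rceil$, with $l=k$ if $\alpha<1/2$ and $l=2^k$ if $\alpha=1/2$. By the Borel--Cantelli lemma, $\Q$-a.s., $M_l\le C2^lh(2^{-l})\log k$ for all large $k$. We use this with $j=l$ in the first case, and with $l/2<j\le l$ in the second. In both cases,
\[
\zeta(I_j(t))\le Cg(2^{-j})\quad\text{for all large }j .
\]
The mass distribution principle now shows that $\zeta\le C\mathcal H^g$.

\emph{Step 3: the cluster seen from a typical point.} For $f,\vp\in B_c^+$, the function
\[
u(x)=\bN\bigl[\ab{\zeta,\vp(x+\cdot)}\,e^{-\ab{\zeta,f(x+\cdot)}}\bigr]
\]
is the right derivative of $v[f+a\vp](x)$ at $a=0$, with difference quotients bounded by $U\vp$. So $u=U(\vp-v[f]u)$. Since $\rho(\{0\})=0$, this linear equation has only one solution in $B_c$, by the argument of Lemma \ref{l:uniq}. The Feynman--Kac formula provides that solution, and at $x=0$ it gives
\[
\Q\bigl[\vp(t)e^{-\ab{\zeta,f}}\bigr]=\E\Bigl[\vp(L_E)\exp\Bigl(-\int_0^Ev[f](L_\sigma)\,d\sigma\Bigr)\Bigr],
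\]
where $E$ is an independent exponential time of mean one.

Let $(\sigma_i,\zeta_i)$ be an independent Poisson process with intensity $d\sigma\otimes\bN$. The last display says that $(t,\zeta)$ has the law of $\bigl(L_E,\sum_{\sigma_i\le E}\zeta_i(\cdot-L_{\sigma_i})\bigr)$. Reversing time on $[0,E]$, we see that under $\Q$ the recentred measure $\zeta(t+\cdot)$ has the law of $\eta_E$, where
\[
\eta_s=\sum_{\sigma_i\le s}\zeta_i(\cdot+L_{\sigma_i}).
\]

\emph{Step 4: a lower bound on the tail.} For $s\le1$, let $W=\eta_s(-\eps,0]=\sum_{\sigma_i\le s}\zeta_i^\eps(L_{\sigma_i})$. By Step 3 and \eqref{mom},
\begin{equation}\label{upW}
\E[W^n]\le e\,\Q\bigl[\zeta(t-\eps,t]^n\bigr]\le e\,2^{n+1}\,\bN\Bigl[\sum_{I\in\mathcal I_\eps}\zeta(I)^{n+1}\Bigr]\le(C_1nh)^n .
\end{equation}
For a matching lower bound, fix $c_0$ with $r(x)\ge c_0x^{\alpha-1}$ on $(0,t_1]$, and put $V(x)=\int_\eps^xy^{2\alpha-2}dy$. Since $r(x-y)\ge c_0x^{\alpha-1}$ for $0\le y<x\le t_1$, induction in \eqref{rec} gives
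\[
u_n(x)\ge c_0^{2n-1}\eps^nx^{\alpha-1}(V(x)/2)^{n-1}\quad\text{for }\eps\le x\le t_1 .
\]
Let $G_s=\int_0^s\bP[L_\sigma\in\cdot\,]\,d\sigma$. From $1_{\{\sigma\le s\}}\ge e^{-\sigma}(1-\sigma/s)$ we get $G_s\ge\rho-s^{-1}\rho*\rho$. As $r*r(x)\le Cx^{2\alpha-1}$, it follows that $G_s(dx)\ge\frac12c_0x^{\alpha-1}dx$ on $(0,x_s]$, where $x_s=cs^{1/\alpha}\le t_1$. If $x_s\ge\eps$, then
\[
\E[W^n]\ge\E\Bigl[\sum_{\sigma_i\le s}\zeta_i^\eps(L_{\sigma_i})^n\Bigr]=n!\int u_n\,dG_s\ge(n-1)!\,\bigl(c_0^2\eps V(x_s)/2\bigr)^n .
\]
Suppose that $\eps$ is small and that
\begin{equation}\label{range}
x_s\ge2\eps\ \text{ if }\alpha<1/2,\qquad x_s\ge\sqrt\eps\ \text{ if }\alpha=1/2 .
\end{equation}
Then $\eps V(x_s)\ge ch$, and so $\E[W^n]\ge(c_1nh)^n$. The Paley--Zygmund inequality for $W^n$, together with \eqref{upW}, gives
\begin{equation}\label{tail}
\bP[W\ge c_1nh/2]\ge e^{-C_2n}\quad\text{for all }n\ge1,
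\end{equation}
with constants independent of $\eps$ and $s$.

\emph{Step 5: a carrier of finite measure.} Let $\eps_k=\exp(-k^2)$ if $\alpha<1/2$, and $\eps_k=\exp(-3^k)$ if $\alpha=1/2$. In both cases, $h(\eps_k)\log k\asymp g(\eps_k)$ for large $k$. Put $s_{k+1}=\eps_k^\alpha/k^2$ and
\[
W_k=\sum_{s_{k+1}<\sigma_i\le s_k}\zeta_i^{\eps_k}(L_{\sigma_i}-L_{s_{k+1}}).
\]
The $W_k$ are independent, and $W_k$ has the law of $W$ with $\eps=\eps_k$ and $s=s_k-s_{k+1}$. For large $k$ we have $x_s\ge c\,\eps_{k-1}k^{-2/\alpha}$, so \eqref{range} holds. Apply \eqref{tail} with $n=\lfloor(\log k)/C_2\rfloor$. By the second Borel--Cantelli lemma, $W_k\ge cg(\eps_k)$ infinitely often, a.s.

The Laplace exponent $\Phi$ of $L$ satisfies $\rho[0,\eps]\le e/(1+\Phi(1/\eps))$, so $\Phi(1/\eps)\le C\eps^{-\alpha}$ for small $\eps$. Therefore
\[
\bP[L_{s_{k+1}}>\eps_k]\le2s_{k+1}\Phi(1/\eps_k)\le Ck^{-2}.
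\]
Almost surely, for all large $k$, we thus have $L_{s_{k+1}}\le\eps_k$ and $s_k<E$, which imply $\eta_E(-2\eps_k,0]\ge W_k$. By Step 3,
\[
\limsup_{\eps\to0}\frac{\zeta[t-\eps,t+\eps]}{g(\eps)}\ge c\quad\Q\text{-a.s.}
\]
By the density theorem of \cite{RT}, the set of such $t$ has $\mathcal H^g$-measure at most $C\zeta(\R_+)<\infty$. It carries $\zeta$, and together with Step 2 this completes the proof. \qed

\end{document}
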